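# Stochastic permanence and the thermodynamic limit of weakly reversible reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every weakly reversible stochastic mass-action system is permanent uniformly in the volume $V$. In stationarity, all concentrations lie in a fixed compact subset of $(0,\infty)$ except with probability $Ce^{-cV}$. This region is reached from any state, including boundary states, in polynomial time. Consequently the stationary laws concentrate on the deterministic attractor, and every scaling limit of the non-equilibrium potential is a Lyapunov function. When the attractor is a linearly stable equilibrium, as in every complex-balanced system, the mixing time is at most a polynomial in the initial concentrations and their inverses, plus $O(\log V)$.

## 1. The problem and the results

### The model

Let $\mathbb N=\{0,1,\dots\}$. A network is a finite nonempty set $\mathcal R$ of reactions $r:y\to y'$, with $y\ne y'$ in $\mathbb N^d$. Put $v_r=y'-y$. Throughout, the network is **weakly reversible**: each reaction lies on a directed cycle of reactions.

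At volume $V\ge1$, the Markov chain $X_t$ jumps from $x\in\mathbb N^d$ to $x+v_r$ at rate
$$\lambda_r(x)=\kappa_r(x)\,V^{1-|y|_1}\prod_i\frac{x_i!}{(x_i-y_i)!}\quad\text{if }x\ge y,$$
and at rate zero otherwise. We assume $K^{-1}\le\kappa_r(x)\le K$. The generator is $L$. Weak reversibility makes every communicating class closed.

For constant $\kappa_r$, Kurtz's theorem [12] says that on bounded time intervals $X_t/V$ converges, as $V\to\infty$, to a solution of
$$\dot\xi=f(\xi)=\sum_r\kappa_r\,\xi^{y}\,v_r. \tag{1}$$
This says nothing about stationary behaviour. For example, the network $0\leftarrow A\rightleftharpoons 2A$ can have a globally attracting positive equilibrium, yet its stationary law is $\delta_0$ at every volume. This is Keizer's paradox [16].

**Problem.** Does weak reversibility alone keep the stationary law away from zero and infinity as $V\to\infty$, so that (1) describes it?

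Anderson, Craciun, Gopalkrishnan and Wiuf [3] raised a closely related question. For which networks does the *non-equilibrium potential* $-V^{-1}\log\pi_V$, where $\pi_V$ is the stationary law, yield a Lyapunov function of (1) in the limit?

### Previous results

- **Deterministic model.** OpenAI proved boundedness, persistence and permanence of (1) for all weakly reversible networks [13].
- **Fixed volume.** Cappelletti and Cuniberti [7] and Peng, Deng, Zou and Li [14] proved positive recurrence. The latter also obtained factorial tail bounds. These theorems concern one class at one volume and do not control the dependence on $V$.
- **Large volume.** Complex-balanced systems have product-form stationary laws [4]. The potential was identified for these systems, for birth–death systems and in some examples [3]. Agazzi, Dembo and Eckmann developed Freidlin–Wentzell theory for strongly endotactic networks without siphons [1].
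- **Mixing.** Upper bounds and exponential ergodicity are known for special classes [2, 5]. Fan, Kim and Yuan showed that the boundary can force mixing times to grow as a power of the initial state [8].

To my knowledge, even tightness of the rescaled stationary laws was open for general weakly reversible networks.

### New results

Measure how rare or common the most extreme species is by
$$\xi_i(x)=\frac{x_i+1}{V},\qquad \rho(x)=\max_i\max\{\xi_i(x),\,1/\xi_i(x)\}.$$
Call a communicating class **$R$-regular** if it contains at least one state with $\rho\le R$.

**Theorem 1 (stochastic permanence).** There are $b\ge2$ and $\theta>0$, depending only on $\mathcal R$, with the following property. For all $K,R\ge1$ there are $M,C,c>0$ such that, for every $V\ge1$, every $R$-regular class $\Gamma$ with stationary law $\pi$, and every $n\ge M$:

(a) $\pi(\rho>n)\le C\exp(-c(V+n^\theta))$.

(b) $\mathbb P_x(\rho(X_t)>n)\le C\exp(-c(V^\theta+n^\theta))$ for all $x\in\Gamma$ and all $t\ge2\max(n,\rho(x))^b$.

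Regularity is necessary, since for large $V$ part (a) implies that $\Gamma$ is $M$-regular. The exponential order in $V$ is already optimal for $0\rightleftharpoons A$.

For the next theorem take constant $\kappa_r$. Let $S=\operatorname{span}\{v_r\}$, fix $\xi^\circ\in(0,\infty)^d$, and put $\mathcal C=(\xi^\circ+S)\cap(0,\infty)^d$. For $V=1,2,\dots$ choose $x_V\in\mathbb N^d$ with $|x_V-V\xi^\circ|$ bounded. Let $\Gamma_V$ be its class and $\pi_V$ the stationary law. These classes are $R$-regular for a common $R$.

By [13], (1) defines a semiflow $F_t$ on $\mathcal C$, and every solution enters one compact forward-invariant subset of $\mathcal C$. Hence there is a global attractor $\mathcal A\subset\mathcal C$: a compact invariant set attracting compact subsets of $\mathcal C$ uniformly [10].

**Theorem 2 (thermodynamic limit).**

(a) For each $\epsilon>0$ there are $C,c>0$ with $\pi_V(\operatorname{dist}(x/V,\mathcal A)>\epsilon)\le Ce^{-cV}$. Every moment of $x/V$ under $\pi_V$ is bounded in $V$. Every weak limit of these laws is invariant for (1).

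(b) Put $\varphi_V=-V^{-1}\log\pi_V$. Every sequence of volumes tending to infinity has a subsequence and a function $\varphi:\mathcal C\to[0,\infty)$ such that
$$\varphi_V(z_V)\to\varphi(\xi)\quad\text{whenever } z_V\in\Gamma_V,\ z_V/V\to\xi\in\mathcal C.$$
Every such $\varphi$ is locally Lipschitz and nonincreasing along solutions of (1). It vanishes somewhere on $\mathcal A$ and is bounded away from zero outside each neighbourhood of $\mathcal A$.

(c) Suppose $\mathcal A=\{\xi^*\}$. Then Kurtz's theorem holds uniformly in time: for $z_V$ as in (b) and $\epsilon>0$,
$$\sup_{t\ge0}\mathbb P_{z_V}(|X_t/V-F_t\xi|>\epsilon)\to0.$$
Moreover, on a neighbourhood of $\xi^*$, the full sequence $\varphi_V$ converges to the Freidlin–Wentzell quasipotential defined in Section 6.

Let $t_{\rm mix}(x,\epsilon)$ be the first time the law of $X_t$, started from $x$, is within $\epsilon$ of stationarity in total variation.

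**Theorem 3 (mixing).**

(a) For any fixed rates, volume and class, and any $\epsilon>0$, there is $T_\epsilon<\infty$ with $t_{\rm mix}(x,\epsilon)\le2\rho(x)^b+T_\epsilon$ for all $x$ in the class.

(b) In the setting of Theorem 2, suppose $\mathcal A=\{\xi^*\}$ and all eigenvalues of $Df(\xi^*)|_S$ have negative real part. Then
$$t_{\rm mix}(x,\epsilon)\le 2\rho(x)^b+C_\epsilon\log(V+1)\qquad\text{for all }V\text{ and all }x\in\Gamma_V.$$
These hypotheses hold for every complex-balanced system.

A power of $\rho$ is needed in general [8], and the term $\log V$ is needed for $0\rightleftharpoons A$. I do not compute $b$, and I claim convergence of the full sequence $\varphi_V$ only as stated in Theorem 2(c).

### Method and credit

The method resembles that of Ferrière, Guionnet and Kurkova [9]. For a noisy Ricker model, they control commonness and rarity by exponential supermartingales of opposite signs. They then join the two regimes to study escape from both extremes, and show that the danger is a passage from one extreme deep into the other.

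Here the supermartingales are corrected versions of $N^{p\cdot x/2}$, with $p_i>0$ for common species and $p_i<0$ for rare ones. We join them twice at each scale. One sum prevents a passage to a much more extreme state, and the other forces a return.

Several tools are adapted from recent work. The height in Section 2 and the argument for its finite range follow [7], where weights are nonnegative; a related height appears in [14]. The affine approximation in Section 3 and the descent through scales by square roots come from [13]. A version of the approximation with a margin appears in [14]. We need signed weights, constants independent of the class, and a margin that grows with $V$, so we prove all the versions used.

## 2. A supermartingale for each weight vector

We use Dickson's lemma in two forms. Every subset of $\mathbb N^d$ has finitely many minimal points. Every infinite sequence in $\mathbb N^d$ has terms $x_j\le x_k$ with $j<k$.

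**Lemma 4.** For each $p\in\mathbb R^d$ there are $\delta_p,D_p,C_p>0$ and, for all large $N$, a function $U=U_{p,N}$ on $\mathbb N^d$ such that
$$N^{p\cdot x/2-C_p}\le U(x)\le N^{p\cdot x/2+C_p}.$$
Moreover, $LU(x)\le-VN^{-C_p}U(x)$ at every $x$ satisfying both of the following:

1. The class of $x$ contains a state $x^\circ$ with $p\cdot x^\circ\le p\cdot x-D_p$.
2. Each reaction with source $y\le x$ has $VN^{p\cdot y-\delta_p}\le\lambda_r(x)\le VN^{p\cdot y+\delta_p}$.

The constants and the threshold for $N$ depend only on $p$ and $\mathcal R$.

**Proof.** A *step* is a pair $(z,y\to y')$ with $z\in\mathbb N^d$. It leads from $z+y$ to $z+y'$ and has *level* $p\cdot z$. A *path* is a finite, possibly empty, sequence of consecutive steps.

By weak reversibility, each step can be undone by a *return path* using the same $z$, hence at the same level. A path can also be translated by any $v\in\mathbb N^d$, which adds $p\cdot v$ to its levels.

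*Step 1: the height.* Let $\Omega$ be the set of states from which some path lowers $p\cdot x$ by at least $1$. Choose such a path from each minimal point of $\Omega$ and translate it. This gives $\beta\ge1+\max_y|p\cdot y|$ such that every $x\in\Omega$ has such a path with all levels at most $p\cdot x+\beta-1$.

The *entries* of a path ending at $x'$ are its levels, in order, followed by $p\cdot x'+\beta$. Its *ceiling* is its largest entry. Let $E(x)$ be the infimum of the ceilings of paths from $x$, and put $B(x)=E(x)-p\cdot x$. The empty path, the first level of a nonempty path, and translation give
$$|B|\le\beta,\qquad B(x+v)\le B(x)\quad(v\in\mathbb N^d),\qquad B\le\beta-1\ \text{ on }\Omega.$$

Consider a step from $x$ to $x'$ with source $y$ and level $h$. Prefixing this step or its return path gives
$$E(x)\le\max(h,E(x')),\qquad E(x')\le\max(h,E(x)).$$
Define its *depth* as $\sigma=E(x)-h=B(x)+p\cdot y$. The two inequalities show that:

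- a step of positive depth preserves $E$;
- a step of depth zero does not raise $E$;
- a step raising $E$ by $g>0$ has depth at most $-g$.

*Step 2: $B$ has finite range.* Let $a$ be $\beta$ or one of the numbers $-p\cdot y$. The set $\{B<a\}$ has finitely many minimal points, and $B$ is nonincreasing. So there is $\gamma_0>0$ such that $B<a$ implies $B\le a-\gamma_0$, for each such $a$. Thus:

$(*)$ If the level of a step from $x$, or the number $p\cdot x+\beta$, exceeds $E(x)$, it does so by at least $\gamma_0$.

Call a path from $x$ *near-optimal* if its ceiling is less than $E(x)+\gamma_0$. Consider the first entry of such a path that is at least $E(x)$. All earlier steps preserve $E$, so by $(*)$ this entry equals $E(x)$.

Partition $\mathbb N^d$ into finitely many sets on each of which $B$ varies by at most $\gamma_0/2$. At each minimal point of each set, choose a path with ceiling less than $E+\gamma_0/2$. Every state $x$ then has a near-optimal path that is a translate of one of these finitely many paths. One of its entries equals $E(x)$, so $B$ takes finitely many values.

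Consequently there are finitely many depths. There is also $\gamma>0$ such that any step changing $E$ changes it by at least $\gamma$.

*Step 3: descent is possible.* Set $D_p=2\beta+1$, and let $x$ satisfy condition 1. Follow a near-optimal path from $x$. While the height remains $E(x)$, the next step has nonnegative depth by $(*)$, so it cannot raise $E$.

Suppose $E$ never drops. Then the endpoint $x'$ has $p\cdot x'\ge p\cdot x-2\beta\ge p\cdot x^\circ+1$. Hence $x'\in\Omega$ and $B(x')<\beta$. By $(*)$ the last entry is at least $E(x)+\gamma_0$, a contradiction.

So some path from $x$ has only steps of nonnegative depth and preserves $E$ until its last step, which lowers $E$.

*Step 4: a finite ranking.* We rank states greedily, as in Prim's spanning-tree algorithm. Call a step *$A$-good* if it has nonnegative depth and either lowers $E$ or ends in the set $A$.

Put $A_0=\varnothing$. Suppose some $A_{k-1}$-good step starts outside $A_{k-1}$. Let $\sigma_k\ge0$ be the largest depth of such a step. Form $A_k$ by adding to $A_{k-1}$ the starting points of all $A_{k-1}$-good steps of depth $\sigma_k$. If no such step exists, stop.

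We claim that
$$x\in A_k,\quad v\in\mathbb N^d,\quad B(x+v)=B(x)\quad\Longrightarrow\quad x+v\in A_k. \tag{2}$$
By induction we may assume that $x$ starts an $A_{k-1}$-good step of depth $\sigma_k$, ending at $x'$. Its translate has the same depth, and
$$E(x'+v)\le E(x')+p\cdot v\le E(x)+p\cdot v=E(x+v).$$
If either inequality is strict, the translate lowers $E$. Otherwise $x'\in A_{k-1}$ and $B(x'+v)=B(x')$, so $x'+v\in A_{k-1}$ by induction. This proves (2).

The construction stops. Otherwise choose $x_k\in A_k\setminus A_{k-1}$ for every $k$. By Step 2 and Dickson's lemma, some $j<k$ have $B(x_j)=B(x_k)$ and $x_j\le x_k$, contradicting (2).

Let $A_\ell$ be the final set. Every $A_\ell$-good step starts in $A_\ell$. Reading the path of Step 3 backwards shows that $A_\ell$ contains every state satisfying condition 1.

*Step 5: the function.* Put $\delta=\delta_p=\gamma/(6\ell+6)$ and $\nu=N^{-3\delta}$, so that $\nu^{\ell+1}=N^{-\gamma/2}$. Define
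$$\psi(x)=1+\sum_{j=1}^{\ell}\nu^jN^{-\sigma_j}\mathbf 1\{x\notin A_{j-1}\},\qquad U(x)=N^{E(x)/2}\psi(x).$$
For large $N$ we have $\nu\le1/4$ and $1\le\psi\le2$. This gives the stated bounds on $U$.

Let $x$ satisfy conditions 1 and 2, with $x\in A_k\setminus A_{k-1}$. A step of depth $\sigma$ from $x$ has rate between $VN^{\sigma-B(x)-\delta}$ and $VN^{\sigma-B(x)+\delta}$. We bound its contribution to $LU(x)$ in units of $VN^{E(x)/2-B(x)}$.

- **A step lowering $E$** decreases $U$ by at least $(1-2N^{-\gamma/2})N^{E(x)/2}\ge\frac12N^{E(x)/2}$. Its contribution is negative.

- **A step raising $E$ by $g\ge\gamma$** contributes at most $2N^{-g+\delta+g/2}\le2\nu^{k+1}N^\delta$.

- **A step to $x'$ preserving $E$** can increase the $j$th term of $\psi$ only if $x\in A_{j-1}$ and $x'\notin A_{j-1}$. In that case $j>k$, and we claim $\sigma_j\ge\sigma$. This is clear if $\sigma<0$. Otherwise follow the return path from $x'$ until it first lowers $E$ or enters $A_{j-1}$. That step is $A_{j-1}$-good, starts outside $A_{j-1}$, and has depth $\sigma$, which proves the claim. The contribution is therefore at most $N^\delta\sum_{j>k}\nu^j\le2\nu^{k+1}N^\delta$.

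Finally, $x$ starts an $A_{k-1}$-good step of depth $\sigma_k$. Whether it lowers $E$ or enters $A_{k-1}$, it decreases $U$ by at least $\nu^kN^{-\sigma_k}N^{E(x)/2}$. It contributes at most $-\nu^kN^{-\delta}$.

For large $N$ the total is at most
$$-\nu^kN^{-\delta}\bigl(1-2|\mathcal R|N^{-\delta}\bigr)\le-\tfrac12\nu^\ell N^{-\delta}.$$
Since $|B|\le\beta$ and $\psi\le2$, the drift bound follows. ∎

## 3. Choosing finitely many weights

The tolerance $\delta_p$ may depend discontinuously on $p$. The following version of the affine lemma of [13] allows this. "Symmetric" means invariant under permutations of coordinates, and $\mathbf 1=(1,\dots,1)$.

**Lemma 5.** Let $s\le t$, and let $\varepsilon:[s,t]^d\to(0,\infty)$ be any symmetric function. There are $\eta>0$, a finite symmetric set $P\subset[s,t]^d$, and symmetric offsets $c_p=c_p(N)$ such that, for all large $N$:

(i) $s\mathbf 1,t\mathbf 1\in P$, $\ c_{s\mathbf 1}=0$, and $0\le c_p\le N^{t-\eta}$.

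(ii) If $\xi\in(0,\infty)^d$ and $p\in P$ satisfy
$$p\cdot\xi-c_p\ge\max_{q\in P}(q\cdot\xi-c_q)-N^{s+\eta}, \tag{3}$$
then $|a-p|_\infty<\varepsilon(p)$, where $a_i$ is $\log_N\xi_i$ clipped to $[s,t]$.

**Proof.** The cases $d=0$ and $s=t$ are trivial. Assume $s<t$ and induct on $d$.

For each $u\in[s,t]$, apply the lemma on $[s,u]^{d-1}$ with tolerance $q\mapsto\varepsilon(u,q)/2$. Call the resulting data $P_u,c^u,\eta_u$. Let $I_u$ be an open interval centred at $u$, with radius less than $\eta_u$ and less than $\varepsilon(u,q)/2$ for all $q\in P_u$. Shrink it so that it contains neither $s$ nor $t$, except possibly as its centre.

A minimal finite subcover of $[s,t]$ has centres $s=u_0<\dots<u_J=t$, and consecutive intervals overlap. Choose
$$w_j\in(u_{j-1},u_j)\cap I_{u_{j-1}}\cap I_{u_j}\qquad(1\le j\le J).$$

Let $P$ consist of all permutations of the vectors $(u_j,q)$ with $q\in P_{u_j}$. Such a vector has *type* $j$, determined by its largest coordinate. The only vector of type $0$ is $s\mathbf 1$, with offset $0$. For $j\ge1$ assign the offset $N^{w_j}+c^{u_j}_q$. This is well defined by symmetry. It lies in $[N^{w_j},2N^{w_j}]$, because $u_j-\eta_{u_j}<w_j$.

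Take $\eta>0$ smaller than $w_1-s$, $t-w_J$ and all $\eta_{u_j}$. Then (i) holds.

Suppose (3) holds with $p$ of type $j$, and let $\xi_i$ be a largest coordinate of $\xi$. Comparing $p$ with $s\mathbf 1$ and with $u_{j+1}\mathbf 1$ gives
$$d(t-s)\,\xi_i\ge\tfrac12N^{w_j}\quad(j\ge1),\qquad (u_{j+1}-u_j)\,\xi_i\le3N^{w_{j+1}}\quad(j<J). \tag{4}$$

There is an index $k$ with $p_k=u_j$ and $\xi_k\ge\xi_i/2$. If $p_i=u_j$, take $k=i$. Otherwise $j\ge1$, and we take any $k$ with $p_k=u_j$. Comparing $p$ with the vector obtained by exchanging $p_i$ and $p_k$ gives $(u_j-p_i)(\xi_i-\xi_k)\le N^{s+\eta}$. The right side is $o(\xi_i)$ by (4), and $P$ is finite, so $\xi_k\ge\xi_i/2$ for large $N$.

By (4) and the clipping, $a_i$ and $a_k$ lie in $I_{u_j}$ for large $N$. In particular $|a_k-p_k|<\varepsilon(p)/2$.

By symmetry assume $k=1$, so $p=(u_j,q)$ with $q\in P_{u_j}$. Compare $p$ in (3) with all vectors $(u_j,q')$, $q'\in P_{u_j}$. The induction hypothesis gives $|\min(a_l,u_j)-p_l|<\varepsilon(p)/2$ for $l\ge2$. Since $a_l\le a_i<u_j+\varepsilon(p)/2$, we get $|a_l-p_l|<\varepsilon(p)$. ∎

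## 4. One scale, uniformly in the volume

Let $m$ be the largest value of $|y|_1$ over all sources and products. For $x\ge y$,
$$K^{-1}(m+1)^{-m}\,V\xi(x)^y\le\lambda_r(x)\le KV\xi(x)^y. \tag{5}$$
One jump changes $\rho$ by a factor of at most $m+1$.

**Proposition 6.** Let $0<\varepsilon_0\le1/2$. There are $\eta\in(0,\varepsilon_0)$ and $C_0>0$, depending only on $\varepsilon_0$ and $\mathcal R$, with the following property. Let $N\ge N_0(\varepsilon_0,\mathcal R,K,R)$, let $V\ge1$, and let $\Gamma$ be $R$-regular. Put
$$W=N^\eta\max(1,V/N),\qquad \mu=\tfrac12VN^{-C_0}.$$
There is $\Phi:\Gamma\to[0,\infty)$ such that:

(i) $\Phi\le e^{-W}$ where $\rho\le N^\eta$;

(ii) $\Phi\ge1$ where $N^{\varepsilon_0}\le\rho\le N$;

(iii) $\Phi\le e^{VN^2}$ and $L\Phi\le-\mu\Phi+\mu e^{-W}$ where $\rho\le N$.

**Proof.** Choose a positive symmetric function $\varepsilon$ on $[-1,1]^d$ with
$$\varepsilon(0)=\varepsilon_0,\qquad \varepsilon(p)\le\min\{|p|_\infty/2,\ \delta_p/(2m)\}\quad(p\ne0).$$
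Symmetry is obtained by taking a minimum over permutations.

Put $a(x)=\log_N\xi(x)$, so that $\rho(x)=N^{|a(x)|_\infty}$. Concentrations cannot fall below $1/V$. Thus $\rho(x)\le N$ implies
$$a(x)\in[-\omega,1]^d,\qquad\text{where }\omega=\min(1,\log_NV)\in[0,1].$$

*Matching the weights to this cutoff.* For each $\omega'\in[0,1]$, apply Lemma 5 on $[-\omega',1]^d$ with tolerance $\varepsilon/2$. Call the resulting set and exponent $P'$ and $\eta'$. Surround $\omega'$ by an open interval of radius $\frac12\min\{\eta',\min_{P'}\varepsilon\}$, and take a finite subcover of $[0,1]$.

Only finitely many families remain. Choose $\eta\in(0,\varepsilon_0)$ smaller than all their values of $\eta'/2$, and smaller than $|p|_\infty/2$ for all their nonzero vectors $p$. Every threshold on $N$ below is now independent of $V$ and $\Gamma$.

Given $N$ and $V$, use a family $(P,c)$ whose interval contains $\omega$. Clipping $a(x)$ changes it by less than $\frac12\min_P\varepsilon$. Also $W/V=N^{\eta-\omega}\le N^{\eta'-\omega'}$. Put
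$$g_p(x)=V(p\cdot\xi(x)-c_p),\qquad g=\max_{p\in P}g_p.$$
Lemma 5 yields
$$\rho(x)\le N,\quad g_p(x)\ge g(x)-W\quad\Longrightarrow\quad|a(x)-p|_\infty<\varepsilon(p). \tag{6}$$

If $\rho(x)\le N^\eta$, the conclusion of (6) forces $p=0$. For large $N$, regularity supplies $x^\circ\in\Gamma$ with $\rho(x^\circ)\le R\le N^\eta$. Hence $0\in P$. Add a common constant to the $g_p$ so that $g_0=0$. Then $g\ge0$, each $g_p(x)-p\cdot x$ is constant, and (6) gives
$$g_p<-W\ \text{ on }\{\rho\le N^\eta\}\ \ (p\ne0),\qquad g>W\ \text{ on }\{N^{\varepsilon_0}\le\rho\le N\}. \tag{7}$$

*The sum.* Define
$$\Phi_p(x)=N^{(g_p(x)-p\cdot x)/2}\,U_{p,N}(x),\qquad \Phi=\sum_{p\in P\setminus\{0\}}\Phi_p.$$
Let $C_0$ bound $C_p$ over all the selected families. Then
$$N^{g_p/2-C_0}\le\Phi_p\le N^{g_p/2+C_0}.$$
Since $W\ge N^\eta$, (7) proves (i) and (ii) for large $N$. Where $\rho\le N$ we have $g\le(d+1)VN$, so $\Phi\le e^{VN^2}$.

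*The drift.* Fix $x\in\Gamma$ with $\rho(x)\le N$, and let $p\ne0$.

Suppose first that $g_p(x)\ge g(x)-W/2$. By (5) and (6), condition 2 of Lemma 4 holds for large $N$. By (7),
$$p\cdot x-p\cdot x^\circ=g_p(x)-g_p(x^\circ)\ge W/2\ge D_p,$$
so condition 1 holds too. Thus $L\Phi_p(x)+2\mu\Phi_p(x)\le0$.

Suppose instead that $g_p(x)<g(x)-W/2$. All rates are at most $KVN^m$, and a jump changes $g_p$ by a bounded amount. Also $N^{g/2}\le1+N^{C_0}\Phi$. Therefore, for a constant $C_1$,
$$L\Phi_p(x)+2\mu\Phi_p(x)\le VN^{C_1-W/4}(1+\Phi(x)).$$

Summing over $p$ and taking $N$ large gives $L\Phi+2\mu\Phi\le\mu e^{-W}(1+\Phi)$. This implies (iii). ∎

The function $\Phi$ gives useful confinement only from the small region $\rho\le N^\eta$, and forces a return only to the larger region $\rho<N^{\varepsilon_0}$. To gain a scale, we apply the proposition twice.

**Proposition 7.** There are $b\ge2$ and $\alpha\in(0,1)$, depending only on $\mathcal R$, and $M=M(\mathcal R,K,R)\ge2$, with the following property. Put
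$$\Delta(n)=\exp(-Vn^{-b}-n^\alpha).$$
For every $V\ge1$, every $n\ge M$, and every $x$ in an $R$-regular class with $\rho(x)\le n^2$,
$$\mathbb P_x\bigl(X\text{ leaves }\{\rho\le n^b\}\text{ by time }t\bigr)\le(1+t)\Delta(n)\qquad(t\ge0), \tag{8}$$
$$\mathbb P_x(\rho(X_t)>n)\le\Delta(n)\qquad(n^b\le t\le2n^{2b}). \tag{9}$$

**Proof.** Apply Proposition 6 with $\varepsilon_0=1/2$, and give the resulting objects the subscript $1$. Apply it again with $\varepsilon_0=\eta_1/2$, using the subscript $2$. In both cases take $N=n^{2/\eta_1}$. Then $\rho(x)\le N^{\eta_1}$ and $W_1\ge W_2$.

Let $\tau$ be the first time that $\rho\ge N^{1/2}$. This is an exit time from a finite set. At time $\tau$ we have $\rho\le(m+1)N^{1/2}\le N$, so $\Phi_1\ge1$. Dynkin's formula gives
$$\mathbb P_x(\tau\le t)\le\Phi_1(x)+t\mu_1e^{-W_1}\le(1+Vt)e^{-W_2}. \tag{10}$$
Letting $n\to\infty$ here also rules out explosion.

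The function $u(t)=\mathbb E_x[\Phi_2(X_t);\,t<\tau]$ satisfies $u'\le-\mu_2u+\mu_2e^{-W_2}$. Moreover $\Phi_2\ge1$ where $n\le\rho\le N$. Hence
$$\mathbb P_x(\rho(X_t)>n,\ t<\tau)\le e^{VN^2-\mu_2t}+e^{-W_2}. \tag{11}$$
Choose $b\ge2/\eta_1$ so large that $\mu_2n^b\ge2VN^2$ for all $n\ge2$. The factor $V$ cancels from this requirement. For $t\ge n^b$, the right side of (11) is then at most $2e^{-W_2}$.

Since $V\le NW_2$ and $W_2\ge N^{\eta_2}$, the quantity $3+2Vn^{2b}$ is bounded by a fixed power of $W_2$. For large $n$ it is at most $e^{W_2/2}$. For large $n$ we also have
$$W_2/2\ge V/N+N^{\eta_2/2}\ge Vn^{-b}+n^\alpha,\qquad\text{where }\alpha=\eta_2/\eta_1.$$
Thus (10) gives (8), and the sum of (10) and (11) gives (9). ∎

## 5. Proof of Theorem 1

Enlarge $M$ so that $\sum_{j\ge0}\exp(-M^{\alpha2^j})\le1/2$.

**Part (b).** Put $n_j=n^{2^j}$, and let $k$ be the largest index with $t\ge2n_k^b$. Then $\rho(x)\le n_k^2$. Set
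$$t_j=n_j^b\quad(j<k),\qquad t_k=t-\sum_{j<k}t_j\in[n_k^b,\,2n_k^{2b}].$$
Apply (9) and the Markov property over successive intervals of lengths $t_k,t_{k-1},\dots,t_0$. This gives
$$\mathbb P_x(\rho(X_t)>n)\le\sum_{j\ge0}\Delta(n_j). \tag{12}$$
Put $\theta=\alpha/(\alpha+b)$. For every $z\ge1$ we have $\max(Vz^{-b},z^\alpha)\ge V^\theta$, so $\Delta(z)\le\exp(-\frac12V^\theta-\frac12z^\alpha)$. Summing proves (b).

By (12), a finite set has probability at least $1/2$ at all large times. The irreducible chain is therefore positive recurrent, as is known from [7, 14]. Write $q(n)=\pi(\rho>n)$. Letting $t\to\infty$ in (b) gives
$$q(n)\le Ce^{-cn^\theta}. \tag{13}$$

**Part (a).** Put $c_1=M^{-b^2}$. If $\rho(x)\le M\le n$, then
$$\mathbb P_x(\rho(X_{n^b})>n)\le(1+n^b)e^{-c_1V}.$$
For $n\ge M^b$ this follows from (8) at scale $M$. For $n<M^b$ it follows from (9). By (9), the same probability is also at most $e^{-n^\alpha}$, so it is at most the geometric mean of the two bounds.

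Run the stationary chain for time $n^b$. Split its initial state into the cases $\rho>n^2$, $M<\rho\le n^2$, and $\rho\le M$. We obtain
$$q(n)\le q(n^2)+e^{-n^\alpha}q(M)+(1+n^b)^{1/2}e^{-n^\alpha/2}e^{-c_1V/2}.$$
Sum over $n=M^{2^j}$, $j\ge0$. The differences $q(n)-q(n^2)$ telescope, leaving
$$q(M)\le\tfrac12q(M)+Ce^{-c_1V/2}.$$
Thus $q(n)\le q(M)\le2Ce^{-c_1V/2}$. Taking the geometric mean with (13) proves (a). ∎

## 6. Proof of Theorem 2

Call $\{x\in\Gamma_V:\rho(x)\le M\}$ the *core*. For $x\in\Gamma_V$ put
$$\hat x=\xi^\circ+(x-x_V)/V\in\xi^\circ+S.$$
Then $\hat x=x/V+O(1/V)$. For large $V$, all core states have $\hat x$ in one compact subset of $\mathcal C$.

We use two classical finite-time results for jump processes whose rescaled rates have bounded Lipschitz logarithms [15, Chapter 5].

**(F1)** For compact $\mathcal K\subset\mathcal C$ and $T,\epsilon>0$, there are $C,c>0$ such that, whenever $\hat x\in\mathcal K$,
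$$\mathbb P_x\Bigl(\sup_{t\le T}|\hat X_t-F_t\hat x|>\epsilon\Bigr)\le Ce^{-cV}.$$

**(F2)** For convergent initial points, and paths confined to a compact subset of the open orthant, $X/V$ satisfies the large deviation upper and lower bounds on $[0,T]$, with speed $V$ and action
$$I_T(\gamma)=\int_0^T\sup_{p\in\mathbb R^d}\Bigl\{p\cdot\dot\gamma-\sum_r\kappa_r\gamma^y(e^{p\cdot v_r}-1)\Bigr\}\,dt.$$
The action is infinite unless $\gamma$ is absolutely continuous, and it vanishes exactly on solutions of (1). Its sublevel sets, among paths in such a compact set, are compact.

These results apply here after modifying the rates outside a compact set. The falling factorials, and shifts of the initial state by $o(V)$, change the rates by factors $1+o(1)$. This changes the likelihood of a path with $O(V)$ jumps by $e^{o(V)}$ and does not affect the estimates.

**Part (a).** Choose $T$ so that $F_T$ maps the rescaled core to within $\epsilon/2$ of $\mathcal A$. Stationarity, Theorem 1(a) and (F1) give the concentration bound. Theorem 1(a) also bounds all moments.

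For bounded continuous $h$, stationarity gives $\mathbb E_{\pi_V}h(X_t/V)=\mathbb E_{\pi_V}h(X_0/V)$. Restricting to the core and using (F1), every weak limit $\bar\pi$ satisfies $\int h\circ F_t\,d\bar\pi=\int h\,d\bar\pi$.

**Part (b).** Let $\Lambda$ be the lattice generated by the $v_r$. By weak reversibility, each $-v_r$ is a sum of reaction vectors. Hence so is each vector of a basis of $\Lambda$, and so is its negative. Any $z,z'\in x_V+\Lambda$ can therefore be joined by at most $C|z-z'|$ reaction vectors, staying within bounded distance of the segment $[z,z']$.

Suppose $z/V$ and $z'/V$ lie in a fixed compact convex subset of the open orthant. For large $V$, all rates along this path lie between $cV$ and $CV$. Taking $z=x_V$ shows that all such lattice points belong to $\Gamma_V$. The balance equation gives
$$\pi_V(x)\lambda_r(x)\le\pi_V(x+v_r)\sum_{r'}\lambda_{r'}(x+v_r).$$
Applying this along the paths in both directions yields
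$$|\varphi_V(z)-\varphi_V(z')|\le C|z-z'|/V.$$

The core has $O(V^d)$ points and mass tending to one, so the minimum of $\varphi_V$ on it tends to zero. Arzelà–Ascoli and a diagonal argument give a locally Lipschitz subsequential limit $\varphi\ge0$ that has a zero. By (a), $\varphi$ is bounded away from zero outside each neighbourhood of $\mathcal A$. In particular its zeros lie in $\mathcal A$.

Let $\gamma$ be a path in $\mathcal C$, and let $z_V/V\to\gamma(0)$. For a small ball $H$ around $\gamma(T)$,
$$\pi_V(x/V\in H)\ge\pi_V(z_V)\,\mathbb P_{z_V}(X_T/V\in H).$$
The left side has $O(V^d)$ terms. Applying the lower bound in (F2) and shrinking $H$ gives
$$\varphi(\gamma(T))\le\varphi(\gamma(0))+I_T(\gamma). \tag{14}$$
In particular $\varphi$ is nonincreasing along solutions of (1).

**Part (c).** The numbers $\rho(z_V)$ are bounded. By Theorem 1(b), there is a fixed $t_1$ such that $X_t$ lies in the core with probability $1-o(1)$, uniformly in $t\ge t_1$. By (F1), a further fixed time brings $X/V$ within $\epsilon/2$ of $\xi^*$ with probability $1-o(1)$. Since $F_t\xi\to\xi^*$, this handles all sufficiently large times. Bounded times are covered by (F1).

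Define the quasipotential
$$Q(\xi)=\inf\{I_T(\gamma):T>0,\ \gamma\text{ a path in }\mathcal C\text{ from }\xi^*\text{ to }\xi\}.$$
The $v_r$ positively span $S$, so a straight segment at unit speed gives $Q(\xi)\le C|\xi-\xi^*|$ near $\xi^*$. Let $\varphi$ be any subsequential limit. Since $\varphi(\xi^*)=0$, (14) gives $\varphi\le Q$.

By Theorem 1(a) and (8), the stationary chain stays in $\{\rho\le M^b\}$ throughout $[0,T]$ except with probability $C(1+T)e^{-c_0V}$. Here $c_0>0$ does not depend on $T$.

Suppose $\varphi(\xi)<c_0$, and let $z_V/V\to\xi$ along the subsequence. Fix $T$. For large $V$ there is a starting state from which the chain stays in $\{\rho\le M^b\}$ and ends at $z_V$ with probability at least $\pi_V(z_V)/2$. Pass to a subsequence along which the rescaled starting states converge. The upper bound and compactness in (F2) give a path $\gamma_T$ in $\mathcal K=\mathcal C\cap[M^{-b},M^b]^d$ that ends at $\xi$ and has $I_T(\gamma_T)\le\varphi(\xi)$.

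Given a small $\epsilon>0$, choose $T_0$ so that $F_{T_0}\mathcal K$ lies within $\epsilon/2$ of $\xi^*$. By compactness there is $a>0$ such that every path in $\mathcal K$ of duration $T_0$, ending at distance at least $\epsilon$ from $\xi^*$, has action at least $a$.

Take $T=kT_0$ with $ka>c_0$. Then $\gamma_T$ comes within $\epsilon$ of $\xi^*$, so $Q(\xi)\le C\epsilon+\varphi(\xi)$. Letting $\epsilon\to0$ gives $Q(\xi)=\varphi(\xi)$.

Since $\varphi\le Q$, every subsequential limit equals $Q$ on $\{Q<c_0\}$. This set is a neighbourhood of $\xi^*$. ∎

## 7. Proof of Theorem 3

**Part (a).** Every class is $R$-regular for some $R$. By Theorem 1(b), choose $n$, independent of $x$, so that the chain lies in $\{\rho\le n\}$ at time $2\max(n,\rho(x))^b$ with probability at least $1-\epsilon/2$. This set is finite. So there is one further time after which the law from each of its states is within $\epsilon/2$ of $\pi$.

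**Part (b).** We first show that there are $\chi>0$ and $T_V=O(\log V)$ such that, for large $V$ and all core states $x,x'$,
$$\|\mathbb P_x(X_{T_V}\in\cdot)-\mathbb P_{x'}(X_{T_V}\in\cdot)\|_{\rm TV}\le1-\chi. \tag{15}$$

*Reaching the fluctuation scale.* Linear stability gives a positive definite quadratic form $G$ on $S$ and $a,r_0>0$ such that $h(x)=G(\hat x-\xi^*)$ satisfies
$$Lh\le-ah+C/V\qquad\text{on }\{h\le r_0\}.$$
By (F1), a fixed time takes any core state to $\{h\le r_0/8\}$ with probability at least $7/8$.

Run for a further time $a^{-1}\log V$. By Dynkin's formula, the probability of leaving $\{h\le r_0\}$ is at most $1/8+O(V^{-1}\log V)\le1/4$. On the event of not leaving, the final value of $h$ has expectation $O(1/V)$. By Markov's inequality there is a constant $A$ such that, with overall probability at least $1/2$, the chain ends within $A\sqrt V$ of $V\xi^*$.

*Overlap at that scale.* Let $z,z'\in\Gamma_V$ lie in this ball. Let $\mathbb Q_z$ be the law of the walk from $z$ in which reaction $r$ fires at the constant rate $\bar\lambda_r=V\kappa_r(\xi^*)^y$. This walk has zero drift.

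Write $z'-z=\sum_rk_rv_r$ with integers $k_r=O(\sqrt V)$. The reaction counts up to time $1$ are independent Poisson variables with means of order $V$. By Stirling's formula, their laws overlap their shifts by $k_r$ by an amount bounded below. So there is $\chi_1>0$ such that, for every set $H$,
$$\mathbb Q_z(X_1\in H)+\mathbb Q_{z'}(X_1\notin H)\ge\chi_1.$$
By Doob's inequality, choose $A'$ so that the event $\mathcal G=\{\sup_{t\le1}|X_t-V\xi^*|\le A'\sqrt V\}$ has probability at least $1-\chi_1/4$ under both laws.

In this larger ball, $\lambda_r=\bar\lambda_r(1+O(V^{-1/2}))$. Let $Z_t$ be the likelihood ratio $d\mathbb Q/d\mathbb P$ for the sequence of reactions and their times. Up to the exit from the ball,
$$Z_t^2\exp\Bigl(-\int_0^t\sum_r\frac{(\bar\lambda_r-\lambda_r(X_s))^2}{\lambda_r(X_s)}\,ds\Bigr)$$
is the likelihood ratio for the rates $\bar\lambda_r^2/\lambda_r$, and hence is a $\mathbb P$-martingale. The integrand is bounded uniformly in $V$, so $\mathbb E[Z_1^2;\mathcal G]\le C$.

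By Cauchy–Schwarz, $\mathbb Q(\mathcal E\cap\mathcal G)^2\le C\,\mathbb P(\mathcal E)$ for every event $\mathcal E$ determined by time $1$. Therefore
$$\mathbb P_z(X_1\in H)+\mathbb P_{z'}(X_1\notin H)\ge\chi_1^2/(16C)\qquad\text{for all }H.$$
Run two chains independently through the first stage and then couple them maximally for one time unit. This proves (15), with $\chi=\chi_1^2/(64C)$.

*Iteration.* Let $d(t)$ be the distance to stationarity from $x\in\Gamma_V$. For $t\ge t_0=2\max(M,\rho(x))^b$, Theorem 1 shows that both the law of $X_t$ and $\pi_V$ put mass at most $\iota_V=Ce^{-cV^\theta}$ outside the core. Coupling and (15) give
$$d(t+T_V)\le(1-\chi)d(t)+2\iota_V.$$
Thus $d(t_0+jT_V)\le(1-\chi)^j+2\iota_V/\chi$. A fixed $j=j(\epsilon)$ proves the bound for all large $V$. Part (a) covers the finitely many remaining volumes.

*Complex balance.* Complex balance means that at some positive equilibrium the total inflow equals the total outflow at every complex. Then $\mathcal C$ contains a unique equilibrium $\xi^*$, which is complex balanced, and the entropy function of Horn and Jackson [11] is a strict Lyapunov function with minimum at $\xi^*$. Together with permanence [13], this gives $\mathcal A=\{\xi^*\}$.

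For $u\in S$ put $w_i=u_i/\xi_i^*$. Complex balance gives
$$w\cdot Df(\xi^*)u=\sum_r\kappa_r(\xi^*)^y\,(w\cdot v_r)(w\cdot y)=-\tfrac12\sum_r\kappa_r(\xi^*)^y\,(w\cdot v_r)^2.$$
This vanishes only if $w\perp S$. In that case $\sum_iu_i^2/\xi_i^*=w\cdot u=0$, so $u=0$. Hence all eigenvalues of $Df(\xi^*)|_S$ have negative real part. ∎

## References

1. A. Agazzi, A. Dembo, J.-P. Eckmann, Large deviations theory for Markov jump models of chemical reaction networks, *Ann. Appl. Probab.* 28 (2018).
2. D. F. Anderson, D. Cappelletti, W.-T. L. Fan, J. Kim, A new path method for exponential ergodicity of Markov processes on $\mathbb Z^d$, with applications to stochastic reaction networks, arXiv:2309.06970.
3. D. F. Anderson, G. Craciun, M. Gopalkrishnan, C. Wiuf, Lyapunov functions, stationary distributions, and non-equilibrium potential for chemical reaction networks, arXiv:1410.4820.
4. D. F. Anderson, G. Craciun, T. G. Kurtz, Product-form stationary distributions for deficiency zero chemical reaction networks, *Bull. Math. Biol.* 72 (2010).
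5. D. F. Anderson, J. Kim, Mixing times for two classes of stochastically modeled reaction networks, arXiv:2209.06988.
6. L. E. Dickson, Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors, *Amer. J. Math.* 35 (1913).
7. D. Cappelletti, G. Cuniberti, Positive recurrence of weakly reversible stochastic reaction networks with mass-action kinetics, arXiv:2611.32819.
8. W.-T. L. Fan, J. Kim, C. Yuan, Boundary-induced slow mixing for Markov chains and its application to stochastic reaction networks, arXiv:2407.12166.
9. R. Ferrière, A. Guionnet, I. Kurkova, Timescales of population rarity and commonness in random environments, arXiv preprint (2004).
10. J. K. Hale, *Asymptotic Behavior of Dissipative Systems*, AMS, 1988.
11. F. Horn, R. Jackson, General mass action kinetics, *Arch. Ration. Mech. Anal.* 47 (1972).
12. T. G. Kurtz, The relationship between stochastic and deterministic models for chemical reactions, *J. Chem. Phys.* 57 (1972).
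13. OpenAI, *Boundedness and persistence of weakly reversible mass-action systems* (25 September 2026) and *Uniform permanence in weakly reversible mass-action systems* (5 October 2026), preprints, github.com/openai/math.
14. S. Peng, C. Deng, Y. Zou, R. Li, Weakly reversible stochastic mass-action systems are positive recurrent, arXiv:2611.36789.
15. A. Shwartz, A. Weiss, *Large Deviations for Performance Analysis*, Chapman & Hall, 1995.
16. M. Vellela, H. Qian, A quasistationary analysis of a stochastic chemical reaction: Keizer's paradox, *Bull. Math. Biol.* 69 (2007).
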